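\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\def\R{{\mathbb R}}
\def\p{{\bf P}}
\def\E{{\bf E}}
\def\var{{\bf Var}}
\def\e{{\rm e}}
\def\dd{{\rm d}}
\def\eps{\varepsilon}
\def\eqd{\stackrel{{\cal D}}{=}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title{A Short Proof of the Gumbel-like Expansion\\
in the Coupon Collector's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{The coupon collector's problem}

Coupons of $n\ge2$ types are drawn one at a time, independently and uniformly
at random. For $m\in\{0,\ldots,n-1\}$, the waiting time $W_{n,m}$ is the index
of the first draw after which only $m$ types remain unseen. While $k$ types are
unseen, each draw brings a new type with probability $k/n$. Hence
(\cite{F}, p.~225)
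\begin{equation}\label{geo}
W_{n,m}\eqd X_{m+1}+\cdots+X_n,
\end{equation}
where the $X_k$ are independent and $\p(X_k>j)=(1-k/n)^j$, $j=0,1,\ldots$.
In particular, $\E X_k=n/k$ and $\var X_k\le n^2/k^2$.

We keep $m$ fixed and take $n\ge m+2$. The constant in every $O(\cdot)$ depends
on $m$ alone, so all such estimates are uniform in $x\in\R$.

\subsection{The limit theorem and its refinements}

Erd\H{o}s and R\'enyi \cite{ER} for $m=0$, and Baum and Billingsley \cite{BB}
for general $m$, showed that
$$
F_{n,m}(x):=\p\Bigg(\frac{W_{n,m}}{n}-\sum_{k=m+1}^n\frac1k\le x\Bigg)
$$
converges, as $n\to\infty$, to the Gumbel-like distribution function $F_m$ with
density
$$
f_m(x):=\frac{e_m^{m+1}(x)\,\e^{-e_m(x)}}{m!},\qquad
e_m(x):=\e^{-(x+C_m)},\qquad C_m:=\gamma-\sum_{k=1}^m\frac1k,
$$
where $\gamma$ is Euler's constant. Cs\"org\H{o} \cite{Cs} obtained the uniform
rate $(\log n)/n$. P\'osfai and Cs\"org\H{o} \cite{PCs} then found a correction
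term that lowers the uniform error to $O(1/n)$. Their theorem appears as
Theorem~3.1.1 in P\'osfai's thesis \cite{P}, where it is introduced as the main
result. It is proved there with Esseen's smoothing inequality and four
successive approximations of the characteristic function, each with its own
integral estimates. More recently, Costac\`eque and Decreusefond \cite{CD} used
Stein's method to get the rate $(\log n)/n$ for $m=0$ and smooth test
functions, without a correction term.

\subsection{Aims of the paper}

We give a short probabilistic proof of every assertion of the
P\'osfai--Cs\"org\H{o} theorem. First, three of the summands of $W_{n,m}/n$ are
replaced by exponential variables. This changes $F_{n,m}$ by $O(1/n)$ and makes
it twice differentiable. The limit law is then obtained exactly by adding a
conditionally centered variable whose variance is about $(\log n)/n$. One
application of Taylor's formula gives the expansion.

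The ingredients are classical. The added variable comes from the Poisson
embedding, developed for urn problems by Holst \cite{H}; see Castro and Marinho
\cite{CM} for a recent use of it to transfer limit laws. That undoing a
Poissonization produces a second-derivative correction is familiar from Jacquet
and Szpankowski \cite{JS}, and Zacharovas \cite{Z} bounds the remainder in such
expansions by real-variable means. Replacing summands and applying Taylor's
formula goes back to Lindeberg \cite{L}, and the replaced summands are used for
smoothing by Bolthausen \cite{Bo}, among others. What we add is the observation
that three of the collector's own summands supply all the smoothness needed, at
a cost no larger than the error in the theorem.

\section{Methods to compare geometric and exponential sums}

We need three standard facts, and we include their proofs. Let $Y_k$, $k\ge1$,
be exponential with mean $1/k$, and let $\xi_j$, $j\ge1$, be exponential with
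mean $1$. All the variables $X_k$, $Y_k$ and $\xi_j$ are taken to be
independent.

\subsection{Kolmogorov distance}

Write $d_{\rm K}(U,U'):=\sup_{y\in\R}|\p(U\le y)-\p(U'\le y)|$. By
conditioning, this distance does not increase when the same independent
variable is added to $U$ and $U'$. We claim that
\begin{equation}\label{swap}
d_{\rm K}(X_k/n,\,Y_k)\le k/n,\qquad m+1\le k\le n.
\end{equation}
Indeed, let $y\ge0$, $p=k/n$ and $j=\lfloor ny\rfloor$. The two tail
probabilities at $y$ are $(1-p)^j$ and $\e^{-pny}$, and both belong to
$[\e^{-pj}-p,\,\e^{-pj}]$. For the second this follows from $0\le ny-j<1$. For
the first, the inequalities $0\le\e^{-p}-(1-p)\le p^2/2$ and
$t\e^{-t}\le1/\e$ give
$$
0\le\e^{-pj}-(1-p)^j\le j\,\e^{-p(j-1)}\,p^2/2\le p/2.
$$

\subsection{Sums of exponential variables}

By lack of memory, $Y_{m+1}+\cdots+Y_N$ is distributed as the $(m+1)$-st
largest of $\xi_1,\ldots,\xi_N$, for every $N>m$ (R\'enyi \cite{R}). Its density
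is therefore
\begin{equation}\label{dens}
\frac{N!}{m!\,(N-m-1)!}\;\e^{-(m+1)y}\,(1-\e^{-y})^{N-m-1},\qquad y>0.
\end{equation}
Put $y=x+\sum_{k=m+1}^N1/k$ and let $N\to\infty$. Then $N\e^{-y}\to e_m(x)$, so
(\ref{dens}) tends to $f_m(x)$. Scheff\'e's lemma now yields the representation
of Baum and Billingsley \cite{BB},
\begin{equation}\label{series}
F_m(x)=\p\Bigg(\sum_{k=m+1}^\infty\Big(Y_k-\frac1k\Big)\le x\Bigg).
\end{equation}
The series converges almost surely and in $L^2$, since $\sum k^{-2}<\infty$.

\subsection{The Poisson embedding}

If $m<r\le n$ and $V=X_r+\cdots+X_n$, then
\begin{equation}\label{embed}
\frac{\xi_1+\cdots+\xi_V}{n}\eqd Y_r+\cdots+Y_n.
\end{equation}
Indeed, the Laplace transform of the left side at $s\ge0$ is
$\E(1+s/n)^{-V}=\prod_{k=r}^nk/(k+s)$, which is also that of the right side.

\section{Gumbel-like approximation}

\subsection{Preliminaries and results}

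Let $h_k$ be the density of $Y_k$ and let $\star$ denote convolution. The
correction term of \cite{P,PCs} is
$$
G_{n,m}(x):=-\frac1{2n}\sum_{k=m+1}^{n-1}\frac1k
\int_{-\infty}^x[f_m''\star h_k](u)\,\dd u.
$$
To center by $\log n$ instead of the mean, put
$C_{n,m}:=\sum_{k=m+1}^n1/k-\log n$ and define
\begin{gather*}
F^*_{n,m}(x):=\p\Big(\frac{W_{n,m}}{n}-\log n\le x\Big)=F_{n,m}(x-C_{n,m}),\\
F^*_m(x):=F_m(x-C_m),\qquad G^*_{n,m}(x):=G_{n,m}(x-C_{n,m}).
\end{gather*}

\begin{theorem}[P\'osfai, Cs\"org\H{o}]
Let $m\ge0$ be an integer. Then
\begin{equation}\label{main}
\sup_{x\in\R}\big|F_{n,m}(x)-[F_m(x)+G_{n,m}(x)]\big|=O\Big(\frac1n\Big).
\end{equation}
There is a constant $K_m>0$ such that
\begin{equation}\label{upper}
\sup_{x\in\R}|G_{n,m}(x)|\le K_m\frac{\log n}{n},\qquad n\ge m+2.
\end{equation}
For every $x$ other than $x_m:=-C_m-\log(m+1)$, there are $c_m(x)>0$ and an
integer $n_m(x)$ such that
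\begin{equation}\label{lower}
|G_{n,m}(x)|\ge c_m(x)\frac{\log n}{n},\qquad n\ge n_m(x).
\end{equation}
Finally,
\begin{equation}\label{star}
\sup_{x\in\R}\big|F^*_{n,m}(x)-[F^*_m(x)+G^*_{n,m}(x)]\big|=O\Big(\frac1n\Big),
\end{equation}
and $G^*_{n,m}$ satisfies bounds of the form {\rm(\ref{upper})} and
{\rm(\ref{lower})}, with $-\log(m+1)$ in place of $x_m$.
\end{theorem}

In \cite{P} the lower bound (\ref{lower}) is stated on a left half-line only.
Writing $\eps_n:=(\log n)/n$, we shall derive the whole theorem from the two
relations
\begin{align}
G_{n,m}(x)&=-\frac{\eps_n}{2}f_m'(x)+O\Big(\frac1n\Big),\label{G}\\
F_{n,m}(x)-F_m(x)&=-\frac{\eps_n}{2}f_m'(x)+O\Big(\frac1n\Big).\label{F}
\end{align}
The second also identifies the constant in Cs\"org\H{o}'s rate:
$\sup_x|F_{n,m}(x)-F_m(x)|$ is asymptotic to
$\frac12\eps_n\max_x|f_m'(x)|$. As is shown in \cite{P}, the order $1/n$ cannot
be improved by any continuous approximation, because $F_{n,m}$ has jumps of that
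order.

\subsection{Proofs}

Each of $f_m$, $f_m'$ and $f_m''$ is a linear combination of functions
$e_m^{\,l}\e^{-e_m}$ with $l\ge1$. So all three are bounded and integrable, and
they vanish at $\pm\infty$.

\bigskip

\noindent{\bf Proof of (\ref{upper}) and (\ref{lower}).}
By Fubini's theorem, the boundedness of $f_m''$ and $\E Y_k=1/k$,
$$
\int_{-\infty}^x[f_m''\star h_k](u)\,\dd u=\E f_m'(x-Y_k)
=f_m'(x)+O\Big(\frac1k\Big).
$$
Since $\sum_{k=m+1}^{n-1}1/k=\log n+O(1)$ and $\sum k^{-2}<\infty$, this proves
(\ref{G}). The bound (\ref{upper}) follows because $\log n\ge\log2$. Also,
$f_m'(x)=f_m(x)[e_m(x)-(m+1)]$ vanishes only at $x_m$, so (\ref{G}) gives
(\ref{lower}) with $c_m(x)=|f_m'(x)|/4$.

\bigskip

\noindent{\bf Proof of (\ref{main}).}
In view of (\ref{G}) it is enough to prove (\ref{F}), and we may assume
$n\ge m+4$. Let $V:=X_{m+4}+\cdots+X_n$ and
$$
A:=\sum_{k=m+1}^{m+3}\Big(Y_k-\frac1k\Big),\qquad
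B:=\frac Vn-\sum_{k=m+4}^n\frac1k,\qquad
D:=\sum_{j=1}^V\frac{\xi_j-1}{n}+\sum_{k=n+1}^\infty\Big(Y_k-\frac1k\Big).
$$
Then $A$ is independent of $(B,D)$. Let $g$ be the distribution function of
$A$; it does not depend on $n$. By (\ref{dens}) with $N=m+3$, up to a shift and
a constant factor, $g'$ equals $\e^{-(m+1)y}(1-\e^{-y})^2$ for $y>0$ and $0$
for $y\le0$. As the zero at $y=0$ is double, $g'$ and $g''$ exist and are
bounded on $\R$, and $g''$ is Lipschitz continuous.

By (\ref{geo}) and three applications of (\ref{swap}),
\begin{equation}\label{AB}
F_{n,m}(x)=\p(A+B\le x)+O\Big(\frac1n\Big)=\E g(x-B)+O\Big(\frac1n\Big).
\end{equation}
By (\ref{embed}), $B+D\eqd\sum_{k\ge m+4}(Y_k-1/k)$. Thus (\ref{series}) shows
that $A+B+D$ has distribution function $F_m$, and so
\begin{equation}\label{ABD}
F_m(x)=\E g(x-B-D),\qquad f_m'(x)=\E g''(x-B-D),
\end{equation}
where the second identity comes from differentiating the first twice.

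Given $V$, the variable $D$ is a sum of independent centered exponential
variables. The fourth moment of each is $9$ times its squared variance.
Expanding the powers, and using Fatou's lemma for the fourth, we get
$$
\E(D\mid V)=0,\qquad
\E(D^2\mid V)=\frac V{n^2}+\sum_{k>n}\frac1{k^2}=:S,\qquad
\E(D^4\mid V)\le9S^2.
$$
Moreover,
$$
\E S=\frac1n\sum_{k=m+4}^n\frac1k+\sum_{k>n}\frac1{k^2}
=\eps_n+O\Big(\frac1n\Big),\qquad
\var S\le\frac1{n^2}\sum_{k=m+4}^n\frac1{k^2}\le\frac1{n^2}.
$$
Hence $\E D^4\le9\,\E S^2=O(\eps_n^2)$, and H\"older's inequality gives
\begin{equation}\label{mom}
\E|S-\eps_n|=O(1/n),\qquad \E|D|=O\big(\eps_n^{1/2}\big),\qquad
\E|D|^3=O\big(\eps_n^{3/2}\big).
\end{equation}

Now expand $g(x-B-D)$ about $x-B$ by Taylor's formula and condition on $V$.
Since $B$ is a function of $V$, the linear term has mean zero, and
\begin{align*}
F_m(x)-\E g(x-B)
&=\frac12\,\E\big[S\,g''(x-B)\big]+O\big(\E|D|^3\big)\\
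&=\frac{\eps_n}{2}\,\E g''(x-B-D)
+O\big(\E|S-\eps_n|+\eps_n\E|D|+\E|D|^3\big)\\
&=\frac{\eps_n}{2}f_m'(x)+O\Big(\frac1n\Big).
\end{align*}
The second equality holds because $g''$ is bounded and Lipschitz. The third
follows from (\ref{ABD}), (\ref{mom}) and $\eps_n^{3/2}=O(1/n)$. Together with
(\ref{AB}), this is (\ref{F}).

\bigskip

\noindent{\bf Proof of (\ref{star}).}
We have $C_{n,m}-C_m=\sum_{k=1}^n1/k-\log n-\gamma=O(1/n)$. As $f_m$ is bounded,
$F_m(x-C_{n,m})=F_m^*(x)+O(1/n)$, so (\ref{main}) at the point $x-C_{n,m}$
gives (\ref{star}). As $f_m''$ is bounded, (\ref{G}) at the same point gives
$$
G^*_{n,m}(x)=-\frac{\eps_n}{2}f_m'(x-C_m)+O\Big(\frac1n\Big).
$$
The two bounds for $G^*_{n,m}$ follow from this just as (\ref{upper}) and
(\ref{lower}) followed from (\ref{G}), the exceptional point being
$x_m+C_m=-\log(m+1)$. $\blacksquare$

\end{document}
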